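\documentclass[11pt]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\wsat}{\operatorname{wsat}}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathbb Z}

\title{An Elementary Proof of Tuza's Conjecture\\ on Weakly Saturated Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shapira and Tyomkyn proved that for a hypergraph $H$ of sparseness $s$, the weak saturation number satisfies $\wsat(n,H)=(C_H+o(1))n^{s-1}$ with $C_H>0$, as conjectured by Tuza. Their proof and the shorter one of Terekhov both rest on R\"odl's theorem on approximate designs. We give a short proof from first principles, in which Lagrange interpolation takes the place of R\"odl's theorem.
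\end{abstract}

\section{Introduction}\label{sec:intro}

One can often show that an extremal function has an asymptotic constant without being able to compute that constant. The usual tool is Fekete's lemma~\cite{Fekete}, which says that $w(n)/n$ converges whenever $w$ is non-negative and subadditive. The lemma concerns linear growth, but its proof is more flexible. In this note we adapt that proof to weak saturation numbers of hypergraphs, which may grow like any power of $n$.

Let $H$ be an $r$-uniform hypergraph, or $r$-graph. An $r$-graph $G$ is \emph{weakly $H$-saturated} if its missing edges can be inserted one at a time so that each of them, when inserted, lies in a copy of $H$. Such a sequence of insertions is a \emph{saturation process}. The least number of edges in a weakly $H$-saturated $r$-graph with $n$ vertices is denoted by $\wsat(n,H)$. If $H$ has a single edge then $\wsat(n,H)=0$ for $n\geq |V(H)|$, so we assume throughout that $H$ has at least two edges.

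The notion goes back to Bollob\'as~\cite{Bollobas}. The value of $\wsat(n,H)$ is known for cliques, by work of Frankl~\cite{Frankl} and Kalai~\cite{Kalai}, but for a general $H$ only estimates are available; see~\cite{Terekhov26} for recent ones. When $H$ is a graph, Alon~\cite{Alon} used subadditivity to show that $\wsat(n,H)/n$ converges. For hypergraphs, the order of growth is governed by the \emph{sparseness} $s(H)$, the least size of a set of vertices that lies in exactly one edge of $H$. Under our assumption, $1\leq s(H)\leq r$. Tuza~\cite{Tuza} showed that $\wsat(n,H)=\Theta(n^{s(H)-1})$ and conjectured that Alon's theorem extends accordingly. This was confirmed by Shapira and Tyomkyn.

\begin{theorem}[Shapira and Tyomkyn~\cite{ST}]\label{thm:main}
Let $H$ be an $r$-graph with at least two edges, and let $s=s(H)$. Then $\wsat(n,H)/n^{s-1}$ converges to a finite limit $C_H>0$ as $n\to\infty$. Consequently, $\wsat(n,H)/n^{r-1}$ converges as well.
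\end{theorem}

The proof in~\cite{ST} builds a large weakly saturated $r$-graph out of many copies of a small one. The copies are placed by means of R\"odl's theorem~\cite{Rodl}, which states that for fixed $m$ and $k$ the $k$-subsets of an $n$-set can be covered by $(1+o(1))\binom nk/\binom mk$ sets of size $m$. Terekhov~\cite{Terekhov25} shortened the argument considerably by letting all the copies share a fixed set of vertices. His proof, the simplest we know of, still invokes R\"odl's theorem, and both proofs also quote Tuza's estimate. The proof below quotes no earlier result, and it treats all values of $s$ at once.

\paragraph{Proof and paper overview:}
Fekete's argument splits $n$ points into $q$ blocks of size $m$ and some singletons, which gives
\begin{equation}\label{eq:fekete}
w(n)\leq q\,w(m)+(n-mq)\,w(1).
\end{equation}
We do the same with $k$-sets in place of points, where $k=s-1$. The blocks of size $m$ are the graphs of the polynomials of degree less than $k$ modulo $q$, and each $k$-set that they miss becomes a block of its own. The proportion of missed $k$-sets does not tend to zero with $n$, so this falls short of R\"odl's theorem. However, that proportion is $O(1/m)$, each missed set costs a number of edges independent of $m$, and $m$ is sent to infinity at the end in any case. Seeing that this suffices is the contribution of the present note.

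The ingredients themselves are known. Section~\ref{sec:prelim} proves the two facts about weak saturation that we use. The first is Tuza's lower bound~\cite{Tuza}. The second is Terekhov's construction~\cite{Terekhov25}, whose last step is also due to Tuza; we only allow its blocks to have different sizes. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. The polynomial blocks used there are Bush's orthogonal arrays~\cite{Bush}, also familiar as Reed--Solomon codes, taken over $\Z_q$ instead of a field. For other algebraic constructions of coverings see~\cite{GKPS}.

\section{Preliminaries}\label{sec:prelim}

From now on $H$ is fixed, and we write
$$
h=|V(H)|,\qquad k=s(H)-1,\qquad w(n)=\wsat(n+h,H).
$$
Thus $0\leq k<r$. The following bound will make the limit positive.

\begin{lemma}\label{lem:lower}
For $n\geq r$ we have $\wsat(n,H)\geq\binom nk/\binom rk$.
\end{lemma}

\begin{proof}
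Let $G$ be weakly $H$-saturated on $n$ vertices, and suppose that some $k$-set $T$ lies in no edge of $G$. Consider the first inserted edge that contains $T$. In the copy of $H$ that it creates, $T$ lies in exactly one edge, contradicting $s(H)>k$. So the edges of $G$ cover all $\binom nk$ sets of size $k$, and each edge covers $\binom rk$ of them.
\end{proof}

The next lemma plays the role of subadditivity.

\begin{lemma}\label{lem:cover}
Let $X$ be a set of size $n\geq k$, and let $\B$ be a family of subsets of $X$ such that every $k$-subset of $X$ lies in a member of $\B$. Then
$$
w(n)\leq\sum_{B\in\B}w(|B|).
$$
\end{lemma}

\begin{proof}
Let $Z$ be a set of $h$ new vertices. For each $B\in\B$ place a weakly $H$-saturated $r$-graph with $w(|B|)$ edges on $B\cup Z$, and let $G$ be the union of these $r$-graphs, with vertex set $X\cup Z$. It suffices to show that $G$ is weakly $H$-saturated.

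First run the saturation processes on the sets $B\cup Z$ one after another, skipping edges that are already present. After this, every $r$-set $e$ with $|e\cap X|\leq k$ is present, since $e\cap X$ lies in some $B\in\B$.

Now insert the remaining edges $e$ in non-decreasing order of $|e\cap X|$. To see that this is allowed, fix a set $S\subseteq V(H)$ of size $k+1$ that lies in exactly one edge $f$ of $H$. As $|e\cap X|\geq k+1$ and $|Z\setminus e|\geq h-r$, there is an injection $\phi\colon V(H)\to e\cup Z$ with $\phi(f)=e$ and $\phi(S)\subseteq e\cap X$. Every edge $f'\neq f$ of $H$ misses a vertex of $S$, so $\phi(f')\cap X$ is a proper subset of $e\cap X$. Hence $\phi(f')$ is already present, and $e$ completes a copy of $H$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first construct the blocks. Write $[m]=\{1,\dots,m\}$ and let $\Z_q$ be the ring of integers modulo $q$, where $q$ need not be prime.

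\begin{lemma}\label{lem:poly}
Let $m>k$, and let $q>1$ satisfy $q\equiv1\pmod{m!}$. There is a family of at most $q^k$ subsets of $[m]\times\Z_q$, each of size $m$, that covers at least $\binom mk q^k$ sets of size $k$.
\end{lemma}

\begin{proof}
Take the graphs $\{(i,P(i)):i\in[m]\}$ of the $q^k$ polynomials $P$ over $\Z_q$ of degree less than $k$ (for $k=0$, just $P=0$). There are $\binom mk q^k$ sets $\{(i_1,a_1),\dots,(i_k,a_k)\}$ with distinct first coordinates, and each of them lies on the graph of
$$
P(x)=\sum_{j=1}^k a_j\prod_{\ell\neq j}\frac{x-i_\ell}{i_j-i_\ell}.
$$
The denominators divide $m!$, so they are invertible in $\Z_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $m>k$. For large $n$, let $q$ be the largest integer with $q\leq n/m$ and $q\equiv1\pmod{m!}$. Then $q>n/m-m!$, so $q/n\to1/m$ as $n\to\infty$. Let $X$ be an $n$-set containing $[m]\times\Z_q$. Let $\B$ consist of the sets given by Lemma~\ref{lem:poly}, together with every $k$-subset of $X$ that they fail to cover. Lemma~\ref{lem:cover} gives the following analogue of~\eqref{eq:fekete}:
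$$
w(n)\leq q^k\,w(m)+\left(\binom nk-\binom mk q^k\right)w(k).
$$
Dividing by $n^k$ and letting $n\to\infty$, we get
$$
\limsup_{n\to\infty}\frac{w(n)}{n^k}\leq\frac{w(m)}{m^k}+\left(\frac1{k!}-\frac{1}{m^k}\binom mk\right)w(k).
$$
In particular, the left-hand side is finite. This inequality holds for every $m>k$, and its last term tends to $0$ as $m\to\infty$. Therefore
$$
\limsup_{n\to\infty}\frac{w(n)}{n^k}\leq\liminf_{m\to\infty}\frac{w(m)}{m^k},
$$
so $w(n)/n^k$ has a finite limit $C_H$. Since $\wsat(n,H)=w(n-h)$, the ratio $\wsat(n,H)/n^{s-1}$ has the same limit, and Lemma~\ref{lem:lower} gives $C_H\geq(r-k)!/r!>0$. Finally, $\wsat(n,H)/n^{r-1}$ tends to $C_H$ if $s=r$, and to $0$ if $s<r$.
\end{proof}

\end{document}
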